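\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On the density of short cycles in graphs in terms of their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\normalsize
Let $G$ be a finite graph with universal cover $T$, and suppose that at most a proportion $\eps$ of its eigenvalues exceed $\rho(T)+\eta$, where $\rho(T)$ is the spectral radius of $T$. We prove that the proportion of vertices whose $r$-neighbourhood is not a tree is at most $C\theta^r(\eta+\log^{-2}(1/\eps))$. Here $C$ and $\theta$ depend only on $T$, and $\theta=d-1$ for the $d$-regular tree. This makes a theorem of Huang and Rahman effective and one-sided. For regular graphs it improves the bounds of Ab\'ert, Glasner and Vir\'ag, and its dependence on $r$ and $\eta$ is optimal. We also determine which bounded degree graphs, finite or infinite, have the same spectral radius as their universal cover.
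\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The subject of this paper is the number of short cycles that a large graph can have when almost all of its eigenvalues are small. Write $\lm_1(G)\geq\lm_2(G)\geq\cdots$ for the adjacency eigenvalues of a finite connected graph $G$. The scale on which to measure them is set by the universal cover $T$ of $G$ and the norm $\rho(T)$ of its adjacency operator. For the $d$-regular tree this norm is $2\sqrt{d-1}$.

A sequence of graphs with a common universal cover $T$ is \emph{weakly Ramanujan} if the proportion of eigenvalues outside $[-\rho(T),\rho(T)]$ tends to zero. Huang and Rahman \cite[Theorem 1]{HR} proved that if the sizes in such a sequence tend to infinity then, for each fixed $r$, almost every vertex has a tree as its $r$-neighbourhood. Their argument goes through a local limit and gives no rate, and they asked for an effective version.

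The rates that we know of concern regular graphs and are due to Ab\'ert, Glasner and Vir\'ag \cite[Theorems 1 and 2]{AGV}. In a $d$-regular Ramanujan graph on $n$ vertices, they bound the density of cycles of a fixed length by $O(\log\log n/\log n)$. They also show that most neighbourhoods of radius $\frac{1}{30}\log_{d-1}\log n$ are trees. Related results for infinite regular graphs are in \cite{Fr, LP}.

We prove an estimate that holds for irregular graphs and improves both of these. For an edge $e$, let $\ell(e)\in[1,\infty]$ be the length of the shortest cycle through $e$. The estimate involves a constant $\theta=\theta(T)\in(1,\rho(T)^2]$, defined in \eqref{eqn:theta} from the Green's function of $T$. It equals $d-1$ for the $d$-regular tree and $\sqrt{(a-1)(b-1)}$ for the $(a,b)$-biregular tree.

\begin{theorem} \label{thm:main}
Let $T$ be the universal cover of a finite connected graph with at least two cycles. There is a constant $C=C(T)$ with the following property. Let $G$ be a finite connected graph covered by $T$, and let $\eta\geq0$ and $0<\eps\leq1/2$. If at most $\eps|G|$ eigenvalues of $G$ exceed $\rho(T)+\eta$, then
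\begin{equation} \label{eqn:edges}
\frac{1}{|G|}\sum_{e\in E(G)}\theta^{-\ell(e)/2}\;\leq\;C\Big(\eta+\frac{1}{\log^2(1/\eps)}\Big).
\end{equation}
Moreover, for every $r\geq1$,
\begin{equation} \label{eqn:balls}
\frac{\#\{v\in G:\text{the $r$-neighbourhood of $v$ is not a tree}\}}{|G|}\;\leq\;C\,\theta^{r}\Big(\eta+\frac{1}{\log^2(1/\eps)}\Big).
\end{equation}
\end{theorem}

Some comments on the statement are in order. First, taking $\eta=0$ and $\eps\to0$ recovers the theorem of Huang and Rahman, with no assumption on the negative eigenvalues. The trees that we exclude cover only finite graphs with at most one cycle, for which that theorem is immediate.

Second, suppose that $G$ has $n$ vertices and $\lm_2(G)\leq\rho(T)$, as it does if it is Ramanujan. Then we may take $\eta=0$ and $\eps=1/n$. The number of edges lying on cycles of length at most $k$ is therefore
\[O\big(\theta^{k/2}\,n/\log^2n\big).\]
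If $\omega(n)\to\infty$, however slowly, then deleting $o(n)$ edges leaves a graph of girth at least $4\log_\theta\log n-\omega(n)$. Likewise, most neighbourhoods of radius $2\log_\theta\log n-\omega(n)$ are trees. For regular graphs, this replaces the density $\log\log n/\log n$ of \cite{AGV} by $1/\log^2n$, and the constant $1/30$ by $2$.

Third, for regular graphs neither the base $\theta$ nor the linear dependence on $\eta$ can be improved.

\begin{theorem} \label{thm:sharp}
Let $d\geq3$ and $L,t\geq1$ be integers. Put $q=d-1$, $\gamma=q^{-t-L/2}$ and $\eta=5\sqrt q\,\gamma$. There are finite connected $d$-regular graphs $G_n$, simple if $L\geq3$, with these properties.
\begin{enumerate}
\item The proportion of eigenvalues with $|\lm|>2\sqrt q+\eta$ tends to zero.
\item The left side of \eqref{eqn:edges} is at least $\gamma$. For every integer $r\geq L/2$, the left side of \eqref{eqn:balls} is at least $\min\{1,q^r\gamma\}$.
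\item They converge locally to an infinite graph of spectral radius at most $2\sqrt q+\eta$.
\end{enumerate}
\end{theorem}

The case $L=1$ answers a question from the open problems of \cite{AGV}: a $d$-regular unimodular graph can have loops at density $p$ while its spectral radius exceeds that of the tree by only $O(p)$.

We do not know whether the term $1/\log^2(1/\eps)$ is optimal. In particular, we do not settle the problem, posed in \cite{AGV}, of replacing $\log\log n$ by $\log n$ for Ramanujan graphs. In Section \ref{sec:conc} we prove that a positive solution would improve the error term in the Alon--Boppana theorem for Ramanujan graphs of logarithmic girth.

The common cover cannot simply be dropped from these results. Take large cubic graphs in which every vertex lies in a triangle, and attach 16 leaves to one vertex. The universal cover then has spectral radius at least $4$, while at most 32 eigenvalues lie outside $[-3,3]$. For an arbitrary graph one can still say exactly when the spectral radius is that of the cover.

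\begin{theorem} \label{thm:gap}
Let $G$ be a connected graph, finite or infinite, with degrees at most $\Delta\geq3$ and universal cover $T$.
\begin{enumerate}
\item $\rho(G)=\rho(T)$ if and only if $\rho(G)$ is the supremum of the spectral radii of those balls in $G$ that contain at most one cycle.
\item If every ball of radius $R$ contains at least two cycles, then
\[\rho(G)-\rho(T)\geq\frac{1}{16(2R+1)\Delta^{3R}}.\]
\end{enumerate}
\end{theorem}

For finite graphs, part (1) is \cite[Theorem 2]{HR}, and part (2) makes it effective in terms of the diameter. If $G$ is infinite and every $R$-ball contains a cycle, then every $(3R+1)$-ball contains two. So part (2) also gives the gap asked for in \cite[Section 5]{HR}, which was known for regular graphs \cite[Theorem 3]{AGV}. The examples of Theorem \ref{thm:sharp} show that the gap can be exponentially small in $R$. Results in the spirit of part (1) for Riemannian coverings appear in \cite{BMP2}.

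The proof of Theorem \ref{thm:main} does not use random walks on the fundamental group, which are the tool of \cite{AGV, HR}. We build nearly optimal test functions on $T$ and push them down to $G$ by taking $\ell^2$-norms over fibres. The pushdown is borrowed from spectral geometry \cite{BMP1}. Test functions carried by a stationary non-backtracking walk were used by Jiang \cite{Ji}, following Hoory \cite{Ho}, and counting eigenvalues by separated balls is standard \cite{Mo, Ni}. The new point is that the pushdown gains energy on each edge that is reached from both sides, and that a cycle of length $\ell$ produces a gain of order $\theta^{-\ell/2}$ on each of its edges.

Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to an inequality for unimodular networks, which is proved in Section \ref{sec:rigidity}. Sections \ref{sec:sharp} and \ref{sec:gap} prove Theorems \ref{thm:sharp} and \ref{thm:gap}. Section \ref{sec:conc} discusses what remains open.

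\section{A reduction of Theorem \ref{thm:main}} \label{sec:reduction}

Graphs are connected and of bounded degree. They may have multiple edges and loops, and a loop adds 2 to the degree and to the diagonal of the adjacency operator $A$. The norm $\rho(G)$ of $A$ is the supremum of $\ip{F}{AF}$ over finitely supported unit vectors $F\geq0$. The ball $B_r(v)$ is the subgraph induced by the vertices within distance $r$ of $v$.

Every edge has two orientations. A directed edge $f$ has a tail $f^-$, a head $f^+$ and a reversal $\bar f$. We write $e\to f$ if $e^+=f^-$ and $f\neq\bar e$. A \emph{path} is a sequence $e_0\to e_1\to\cdots\to e_k$, so paths do not backtrack but may repeat vertices.

In this section and the next, $T$ is as in Theorem \ref{thm:main}, $\rho=\rho(T)$, and $\Delta$ is the maximal degree of $T$. The letters $c$ and $C$ denote positive constants that depend only on $T$ and may change from line to line.

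A \emph{unimodular network} is a random rooted graph $(\G,o)$ obeying the mass transport principle \cite{AL}. For an isomorphism-invariant function $J\geq0$ of a directed edge, put
\[\Av[J]=\Av_f[J(f)]=\mathbf{E}\sum_{f:\,f^-=o}J(f).\]
We use the principle in the following form. For every isomorphism-invariant function $J\geq0$ of two directed edges,
\begin{equation} \label{eqn:mtp}
\Av_e\Big[\sum_fJ(e,f)\Big]=\Av_f\Big[\sum_eJ(e,f)\Big].
\end{equation}
A finite graph with a uniformly random root is an example. In that case $\Av$ is the sum over all directed edges divided by $|G|$, and \eqref{eqn:mtp} is a change in the order of summation.

\begin{theorem} \label{thm:unimodular}
Let $(\G,o)$ be a unimodular network whose universal cover is almost surely isomorphic to $T$. For every $\eta\geq0$ and integer $R\geq1$,
\[\Av\big[\theta^{-\ell/2}\big]\leq C(\eta+R^{-2})+C^R\,\mathbf{Pr}\big[\rho(B_{5R}(o))>\rho+\eta\big].\]
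\end{theorem}

Let $\rho(\G)$ be the essential supremum of the spectral radius of $\G$. Taking $\eta=\rho(\G)-\rho$ and letting $R\to\infty$ gives
\[\rho(\G)-\rho(T)\geq c\,\Av\big[\theta^{-\ell/2}\big].\]
This is an effective form of the rigidity theorem \cite[Theorem 3]{HR}.

\subsection{Deducing Theorem \ref{thm:main}}

Call a vertex $v\in G$ \emph{bad} if $\rho(B_{5R}(v))>\rho+\eta$. Choose a maximal set of bad vertices at mutual distance at least $10R+2$. Their $5R$-balls are disjoint and no edge joins two of them. The Perron vectors of these balls therefore span a space on which the Rayleigh quotient exceeds $\rho+\eta$. By the min-max principle the set has at most $\eps|G|$ elements. By maximality, the proportion of bad vertices is at most $2\Delta^{10R+1}\eps$.

Theorem \ref{thm:unimodular} now bounds the left side of \eqref{eqn:edges} by $C(\eta+R^{-2})+C_1^R\eps$ for some $C_1=C_1(T)>1$. Take
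\[R=\left\lfloor\frac{\log(1/\eps)}{2\log C_1}\right\rfloor.\]
If $R\geq1$, then $R^{-2}$ and $C_1^R\eps\leq\sqrt\eps$ are both at most $C/\log^2(1/\eps)$. If $R=0$, then $\log(1/\eps)\leq C$, and it suffices to note that the left side of \eqref{eqn:edges} is at most $\Delta$. This proves \eqref{eqn:edges}.

Next suppose that $B_r(v)$ is not a tree. Take a breadth-first spanning tree of the ball and an edge outside it. They determine a cycle of length at most $2(r-\mathrm{dist}(v,z))+1$, where $z$ is the vertex of the cycle closest to $v$. Let $e$ be an edge of this cycle at $z$. Then $v$ lies within distance $r+\frac12-\frac12\ell(e)$ of an endpoint of $e$. By Lemma \ref{lem:growth} below, a given edge $e$ arises in this way from at most $C\theta^{r-\ell(e)/2}$ vertices $v$. Summing over $e$ and using \eqref{eqn:edges} gives \eqref{eqn:balls}. \qed

\section{An effective rigidity theorem} \label{sec:rigidity}

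This section proves Theorem \ref{thm:unimodular}. Fix a finite graph $H$ with at least two cycles that is covered by $T$. A function on the vertices or directed edges of $T$ is \emph{invariant} if $\Aut(T)$ preserves it. An invariant function descends to every graph covered by $T$. In particular it descends to $H$, so it takes finitely many values.

The \emph{core} of $T$ is the union of its doubly infinite paths, and the core of a graph covered by $T$ is the image of this subtree. Every cycle lies in the core. The core of $H$ is its 2-core, and $T$ is obtained from its own core by attaching finite trees of bounded size.

The core of $H$ is connected, has minimal degree at least 2, and is not a cycle. We use two consequences. The relation $\to$ is irreducible on the directed core edges of $H$; this is standard, see \cite{KS}. Also, there is a $K=K(T)$ such that among any $K$ consecutive vertices of a path in the core, one has degree at least 3 in the core. We call such a vertex a \emph{branch vertex}.

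\subsection{The Green's function at the spectral radius}

The facts in the next lemma are known in essence; see \cite{NW} and the discussion in \cite{GK}. We include a proof.

\begin{lemma} \label{lem:green}
There are invariant functions $\zeta$ and $m$ on the directed edges of $T$, and $s$ on its vertices, such that the following hold.
\begin{enumerate}
\item $1/\rho\leq\zeta\leq\rho$, and $\;1/\zeta(e)+\sum_{f:\,e\to f}\zeta(f)=\rho\;$ for every $e$.
\item $s>0$, and $\;1-\zeta(f)\zeta(\bar f)=\zeta(f)s(f^+)=\zeta(\bar f)s(f^-)\;$ for every $f$.
\item $m\geq0$, $m>0$ on the core, and $\;m(f)=\zeta(f)^2\sum_{e:\,e\to f}m(e)\;$ for every $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_e$ be the component of $e^+$ after the edge $e$ is deleted from $T$. For $\lm>\rho$, let $g_\lm=(\lm-A_T)^{-1}$, and let $\zeta_\lm(e)$ be the diagonal entry of $(\lm-A_{T_e})^{-1}$ at $e^+$. Expanding in walks and splitting them at returns gives
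\[\frac{1}{\zeta_\lm(e)}=\lm-\sum_{e\to f}\zeta_\lm(f),\qquad\frac{1}{g_\lm(x,x)}=\lm-\sum_{f^-=x}\zeta_\lm(f).\]
Both quantities are positive, so $1/\lm\leq\zeta_\lm<\lm$. As $\lm\downarrow\rho$, the function $\zeta_\lm$ increases to an invariant limit $\zeta$ satisfying (1). Put
\[s(x)=\rho-\sum_{f^-=x}\zeta(f)\geq0.\]
Then $1/\zeta(f)=s(f^+)+\zeta(\bar f)$, which gives the identities in (2). They show that $s$ is either identically zero or everywhere positive.

Let $M$ be the matrix indexed by the directed edges of $H$ with $M(f,e)=\zeta(f)^2$ if $e\to f$, and $M(f,e)=0$ otherwise. We claim that its spectral radius is 1.

For $\lm>\rho$, the entry $g_\lm(x,y)$ equals $g_\lm(x,x)$ times the product of $\zeta_\lm$ along the path from $x$ to $y$. Since $\sum_yg_\lm(x,y)^2<\infty$, the powers of the matrix built from $\zeta_\lm$ in the same way are summable. By continuity, the spectral radius of $M$ is at most 1.

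Suppose it were less than 1. Consider the equations
\[1/z(e)+\sum_{e\to f}z(f)=\lm\]
on the directed edges of $H$. At $z=\zeta$, their Jacobian in $z$ is $-(I-M^{\mathsf T})\,\mathrm{diag}(\zeta^{-2})$, which is invertible. By the implicit function theorem they have a positive solution $z$ for some $\lm<\rho$. Any finitely supported $F$ on $T$ is supported in some $T_e$. Direct the edges of $T_e$ away from $e^+$ and add up the inequalities
\begin{equation} \label{eqn:amgm}
2F(f^-)F(f^+)\leq z(f)F(f^-)^2+F(f^+)^2/z(f).
\end{equation}
This gives $\ip{F}{AF}\leq\lm\|F\|^2$, contradicting $\lm<\rho$. The claim follows.

If $s\equiv0$, then $\zeta(f)\zeta(\bar f)=1$ for all $f$. Given a cycle of $H$, the product of $\zeta^2$ around it is then at least 1 in one of the two directions. So the restriction of $M$ to the core, which is irreducible, has a proper principal submatrix of spectral radius at least 1. This forces the spectral radius of $M$ to exceed 1. Hence $s>0$.

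Finally, $M$ acts by a non-negative matrix on the space of invariant functions. This space contains the constants, so the spectral radius on it is also 1. The Perron--Frobenius theorem gives an invariant $m\geq0$ with $m\neq0$ and $Mm=m$. Each edge in the support of $m$ has a predecessor in the support, and all its successors are in the support. Following predecessors in $H$ leads to a closed path, and hence to a core edge. By irreducibility, the support contains every core edge.
\end{proof}

By part (2), the product $\zeta(f)\zeta(\bar f)$ is less than 1. Define
\begin{equation} \label{eqn:theta}
\theta=\max\Big\{\frac{1}{\zeta(f)\zeta(\bar f)}:\ f\text{ in the core of }T\Big\}\in(1,\rho^2].
\end{equation}
On the $d$-regular tree, part (1) forces $\zeta=(d-1)^{-1/2}$, so $\theta=d-1$. On the $(a,b)$-biregular tree, $\zeta(f)\zeta(\bar f)$ is constant, and $M$ has spectral radius $\zeta(f)\zeta(\bar f)\sqrt{(a-1)(b-1)}$. This gives the value of $\theta$ stated in the introduction.

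Now let $G$ be any graph covered by $T$, with covering map $\pi$. Let $\cP_k(e)$ be the set of paths $p=(e_0,\dots,e_k)$ in $G$ with $e_0=e$. Put
\[\zeta(p)=\prod_{i=1}^k\zeta(e_i),\qquad w_k(e,f)=\sum_{p\in\cP_k(e):\ e_k=f}\zeta(p)^2.\]
Iterating part (3) of Lemma \ref{lem:green} gives the stationarity relation
\begin{equation} \label{eqn:stationary}
\sum_em(e)\,w_k(e,f)=m(f).
\end{equation}

\begin{lemma} \label{lem:growth}
Every path $f_1\to\cdots\to f_k$ in the core of $G$ satisfies $\prod_i\zeta(f_i)^2\geq c\,\theta^{-k}$. Every ball of radius $r$ in $G$ has at most $C\theta^r$ vertices.
\end{lemma}

\begin{proof}
Part (2) of Lemma \ref{lem:green} gives $\zeta(f)^2=\zeta(f)\zeta(\bar f)\,s(f^-)/s(f^+)$. The factors of $s$ telescope along a path, which proves the first statement.

It follows that each core path $(e_0,\dots,e_k)$ ending with $f$ contributes at least $c\,\theta^{-k}$ to the left side of \eqref{eqn:stationary}. So there are at most $C\theta^k$ such paths. Since $\theta>1$ and the trees attached to the core have bounded size, the second statement follows.
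\end{proof}

\subsection{Pushing down test functions}

For a finitely supported $F\geq0$ on $T$, define its \emph{pushdown} to $G$ by
\[\psi(v)=\Big(\sum_{x\in\pi^{-1}(v)}F(x)^2\Big)^{1/2}.\]
Then $\|\psi\|=\|F\|$. For a directed edge $f$ of $G$, consider the vectors $X_f=(F(\hat f^-))$ and $Y_f=(F(\hat f^+))$, indexed by the lifts $\hat f$ of $f$. Each vertex over $f^-$ is the tail of exactly one lift, and likewise for heads. So $\|X_f\|=\psi(f^-)$ and $\|Y_f\|=\psi(f^+)$, and
\begin{equation} \label{eqn:defect}
\ip{\psi}{A_G\psi}-\ip{F}{A_TF}=\sum_f\big(\|X_f\|\,\|Y_f\|-\ip{X_f}{Y_f}\big).
\end{equation}
Every term on the right is non-negative. This identity holds for any graph and its universal cover.

Fix $R\geq1$. Let $\varphi(k)=\min\{1,\,k/R,\,5-k/R\}$ for $0\leq k\leq5R$, and let $\varphi(k)=0$ otherwise. Then $\varphi=1$ on $[R,4R]$, and
\begin{equation} \label{eqn:phi}
\sum_k\varphi(k)^2\leq5R,\qquad\sum_k\varphi(k)^2-\sum_k\varphi(k-1)\varphi(k)=\frac1R.
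\end{equation}

Given a directed edge $e$ of $G$, choose a lift $\hat e$. Lifting paths identifies $\bigcup_k\cP_k(e)$ with the vertex set of $T_{\hat e}$. Define $F_e$ to be $\varphi(k)\zeta(p)$ at the vertex $p\in\cP_k(e)$, and zero outside $T_{\hat e}$. Since $\varphi(0)=0$,
\begin{align}
\|F_e\|^2&=\sum_k\varphi(k)^2\sum_fw_k(e,f), \label{eqn:norm}\\
\ip{F_e}{A_TF_e}&=2\sum_{k\geq1}\varphi(k-1)\varphi(k)\sum_f\frac{w_k(e,f)}{\zeta(f)}. \label{eqn:energy}
\end{align}
The pushdown $\psi_e$ of $F_e$ is supported in $B_{5R}(e^-)$. Define
\[\mu_e(f)=\sum_{R<k\leq4R}w_k(e,f),\qquad D(e)=\sum_f\min\{\mu_e(f),\mu_e(\bar f)\}.\]
Thus $D(e)$ measures how far paths from $e$ cross the same edges in opposite directions.

\begin{lemma} \label{lem:gain}
For every directed edge $e$ of $G$,
\[\ip{\psi_e}{A_G\psi_e}\geq\ip{F_e}{A_TF_e}+c\,D(e).\]
\end{lemma}

\begin{proof}
Fix $f$ and write $X=X_f$ and $Y=Y_f$. Let $I$ be the set of lifts of $f$ that are the last edge of a lifted path in $\cP_k(e)$ with $R<k\leq4R$. Let $J$ be the set of lifts of $f$ whose reversal is such an edge. These sets are disjoint, because edges in $I$ point away from $\hat e$ and edges in $J$ point towards it.

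The cutoff $\varphi$ equals 1 at both ends of each of these edges. So $Y=\zeta(f)X$ on $I$, and $X=\zeta(\bar f)Y$ on $J$. Let $a$ be the norm of $X$ on $I$, and $b$ the norm of $Y$ on $J$. Then $\mu_e(f)=\zeta(f)^2a^2$ and $\mu_e(\bar f)=\zeta(\bar f)^2b^2$.

By the Cauchy--Schwarz inequality, the quantity $\|X\|\|Y\|-\ip XY$ does not increase when coordinates are discarded. The restrictions $X'$ and $Y'$ to $I\cup J$ satisfy
\begin{align*}
\|X'\|^2\|Y'\|^2-\ip{X'}{Y'}^2
&=\big(a^2+\zeta(\bar f)^2b^2\big)\big(\zeta(f)^2a^2+b^2\big)-\big(\zeta(f)a^2+\zeta(\bar f)b^2\big)^2\\
&=a^2b^2\big(1-\zeta(f)\zeta(\bar f)\big)^2.
\end{align*}
By Lemma \ref{lem:green} this is at least $c\,a^2b^2$. Also $\|X'\|\|Y'\|+\ip{X'}{Y'}\leq C(a^2+b^2)$. Therefore
\[\|X\|\|Y\|-\ip XY\geq c\min\{a^2,b^2\}\geq c\min\{\mu_e(f),\mu_e(\bar f)\}.\]
Now sum over $f$ and use \eqref{eqn:defect}.
\end{proof}

\subsection{The contribution of a cycle}

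\begin{lemma} \label{lem:cycle}
If $f$ is a directed edge of $G$ with $\ell(f)\leq R$, then
\[\sum_em(e)\min\{\mu_e(f),\mu_e(\bar f)\}\geq c\,R\,\theta^{-\ell(f)/2}.\]
\end{lemma}

\begin{proof}
Put $\ell=\ell(f)$, and let $f=f_1,f_2,\dots,f_\ell$ be a shortest cycle through $f$. Going round it repeatedly gives a path in the core. So there is an $i\in\{1,\dots,\ell\}$ with $|i-\ell/2|\leq K$ such that $x=f_i^+$ is a branch vertex. Consider the two paths
\[P=(f_{i+1},\dots,f_\ell,f_1),\qquad Q=(\bar f_i,\dots,\bar f_1),\]
where $P=(f_1)$ if $i=\ell$. They leave $x$ in opposite directions and end with $f$ and $\bar f$ respectively. Each has between 1 and $\min\{\ell,\,\ell/2+K+1\}$ edges. By Lemma \ref{lem:growth}, the product of $\zeta^2$ along either of them is at least $c\,\theta^{-\ell/2}$.

Since $x$ is a branch vertex, there is a core edge $f'$ with head $x$ whose reversal is the first edge of neither $P$ nor $Q$. Suppose $p\in\cP_k(e)$ ends with $f'$, where $R\leq k\leq3R$. Then $p$ can be continued by $P$ and also by $Q$. The two resulting paths are counted in $\mu_e(f)$ and $\mu_e(\bar f)$ respectively. Hence
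\[\min\{\mu_e(f),\mu_e(\bar f)\}\geq c\,\theta^{-\ell/2}\sum_{k=R}^{3R}w_k(e,f').\]
Multiply by $m(e)$ and sum over $e$. The lemma follows from \eqref{eqn:stationary}, since $m(f')\geq c$.
\end{proof}

\subsection{Completion of the proof}

Apply the constructions above to $\G$, and put
\[S(e)=(\rho+\eta)\|F_e\|^2-\ip{F_e}{A_TF_e}.\]
This is non-negative because $\rho$ is the norm of $A_T$. We first compute its average. By \eqref{eqn:mtp} and parts (1) and (3) of Lemma \ref{lem:green},
\[\rho\Av[m]=\Av[m/\zeta]+\Av_f\Big[\zeta(f)\sum_{e\to f}m(e)\Big]=2\Av[m/\zeta].\]
Applying \eqref{eqn:mtp} and \eqref{eqn:stationary} to \eqref{eqn:norm} and \eqref{eqn:energy}, and then using \eqref{eqn:phi}, we get
\begin{equation} \label{eqn:average}
\Av[mS]=\Av[m]\Big((\rho+\eta)\sum_k\varphi(k)^2-\rho\sum_k\varphi(k-1)\varphi(k)\Big)\leq C\Big(R\eta+\frac1R\Big).
\end{equation}

If $\rho(B_{5R}(e^-))\leq\rho+\eta$, then $\ip{\psi_e}{A\psi_e}\leq(\rho+\eta)\|F_e\|^2$, and Lemma \ref{lem:gain} gives $D(e)\leq C\,S(e)$. For the other edges we use the crude bound $D(e)\leq\sum_{k\leq4R}(\Delta\rho^2)^k\leq C^R$. Together with \eqref{eqn:average}, these give
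\[\Av[mD]\leq C\Big(R\eta+\frac1R\Big)+C^R\,\mathbf{Pr}\big[\rho(B_{5R}(o))>\rho+\eta\big].\]
On the other hand, \eqref{eqn:mtp} and Lemma \ref{lem:cycle} give
\[\Av[mD]=\Av_f\Big[\sum_em(e)\min\{\mu_e(f),\mu_e(\bar f)\}\Big]\geq c\,R\Av\big[\theta^{-\ell/2}\mathbf 1_{\{\ell\leq R\}}\big].\]
The edges with $\ell>R$ contribute at most $\Delta\theta^{-R/2}\leq C/R^2$ to $\Av[\theta^{-\ell/2}]$. Comparing the last two displays proves Theorem \ref{thm:unimodular}. \qed

\section{Regular graphs with sparse cycles} \label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. The construction follows a suggestion in \cite{AGV}, which is to pass to a cover in which one short cycle is never opened.

A \emph{block} consists of a cycle of length $L$, which forms level 0, with trees of depth $t$ attached. Each vertex at level 0 has $q-1$ children, and each vertex at levels $1,\dots,t-1$ has $q$ children. Levels $0,\dots,j$ contain $Lq^j$ vertices in all. Each vertex at level $t$ needs $q$ further edges to reach degree $d$, and we call these \emph{outer} edges. A block thus has $N=L(q-1)q^t\geq2$ outer edges.

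Replacing each vertex of an $N$-regular graph by a block gives a $d$-regular graph. Let $X$ be the graph obtained in this way from the $N$-regular tree. Let $G_n$ be obtained from finite connected $N$-regular graphs with girth tending to infinity, which exist by \cite{ES}. Then $G_n$ converges locally to $X$, rooted uniformly within a block.

\begin{prop} \label{prop:sparse}
The graph $X$ satisfies $\rho(X)\leq2\sqrt q+4\sqrt q\,q^{-t-L/2}$.
\end{prop}

\begin{proof}
As in \cite[Section 4]{HR}, we bound the quadratic form one edge at a time by \eqref{eqn:amgm}. Put $u=q^{-1/2}$, so that $1/u+qu=2\sqrt q$. Define
\[\beta=\frac{2u^L}{1-u^L},\qquad\omega_j=u^{-j}+\beta u^j,\qquad\chi_i=u^i+u^{L-i}.\]
Both sequences satisfy $y_{j-1}+y_{j+1}=(u+1/u)y_j$. Moreover,
\begin{equation} \label{eqn:entry}
\frac{2\chi_1}{\chi_0}-2u=\Big(\frac1u-u\Big)\frac{2u^L}{1+u^L}=\frac1u-\frac{\omega_1}{\omega_0}.
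\end{equation}

Let $F$ be finitely supported. Choose an outer edge that has the whole support on one side, and discard the other side. Direct all edges outside the cycles away from the chosen edge. Each block is then entered at one vertex of level $t$. From there an \emph{entry path} runs down to a vertex $x_0$ of its cycle $x_0,x_1,\dots,x_L=x_0$.

Apply \eqref{eqn:amgm} with the following weights. The edge of the entry path from level $j$ to level $j-1$ has $z=\omega_{j-1}/\omega_j$. The cycle edge from $x_i$ to $x_{i+1}$ has $z=\chi_{i+1}/\chi_i$. All other edges have $z=u$. The total coefficient of $F(x)^2$ is then at most the following.
\begin{itemize}
\item At $x_i$ with $0<i<L$, and on the entry path at levels $1,\dots,t-1$, it is $(u+1/u)+(q-1)u=2\sqrt q$.
\item At $x_0$, it is $2\chi_1/\chi_0+\omega_1/\omega_0+(q-2)u$, which equals $2\sqrt q$ by \eqref{eqn:entry}.
\item At the entry vertex, it is $1/u+(q-1)u+\omega_{t-1}/\omega_t=2\sqrt q+(\omega_{t-1}/\omega_t-u)$.
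\item At every other vertex, it is $1/u+qu=2\sqrt q$.
\end{itemize}
The proposition follows because
\[0\leq\frac{\omega_{t-1}}{\omega_t}-u=\frac{\beta u^{t-1}(1-u^2)}{\omega_t}\leq\frac{2u^{L+2t-1}(1-u^2)}{1-u^L}\leq4u^{L+2t-1}.\qedhere\]
\end{proof}

This proves part (3) of Theorem \ref{thm:sharp}. For fixed $k$ and large $n$, every $k$-ball of $G_n$ is isomorphic to a ball of $X$, so $|G_n|^{-1}\operatorname{tr}A^{2k}\leq\rho(X)^{2k}$. The proportion of eigenvalues in part (1) is then at most $(\rho(X)/(2\sqrt q+\eta))^{2k}$. Since $\rho(X)<2\sqrt q+\eta$ and $k$ is arbitrary, part (1) follows.

For part (2), each block has $Lq^t$ vertices and $L$ edges with $\ell(e)\leq L$. So the left side of \eqref{eqn:edges} is at least $\gamma$. If a vertex is at level at most $r-\lfloor L/2\rfloor$, then its $r$-ball contains the cycle of its block. The proportion of such vertices is $\min\{1,q^{r-\lfloor L/2\rfloor-t}\}\geq\min\{1,q^r\gamma\}$. \qed

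\section{A spectral gap theorem for arbitrary graphs} \label{sec:gap}

In this section $G$, $\Delta$ and $T$ are as in Theorem \ref{thm:gap}, and $\lm=\rho(G)\leq\Delta$. Let $V_R$ be the set of vertices of $G$ whose $R$-ball contains at least two cycles. Both parts of the theorem come from a Hardy inequality on $T$.

\begin{prop} \label{prop:hardy}
For every finitely supported $F$ on $T$,
\[\lm\|F\|^2-\ip{F}{A_TF}\geq\frac{1}{16(2R+1)\Delta^{3R}}\sum_{x\in\pi^{-1}(V_R)}F(x)^2.\]
\end{prop}

\begin{proof}
There is a function $h>0$ on $G$ with $Ah\leq\lm h$. To find one, normalize a column of $(\lm'-A)^{-1}$ at a fixed vertex and take a subsequential limit as $\lm'\downarrow\lm$. The values of $h$ at adjacent vertices differ by a factor of at most $\Delta$.

Lift $h$ to $T$ and put $U=F/h$. For an edge $e$ of $G$, let $\mathcal E(e)$ be the sum of $h(x)h(y)(U(x)-U(y))^2$ over the edges $xy$ of $T$ above $e$. Expanding the squares gives
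\begin{equation} \label{eqn:ground}
\sum_e\mathcal E(e)=\sum_x\frac{(Ah)(x)}{h(x)}F(x)^2-\ip{F}{A_TF}\leq\lm\|F\|^2-\ip{F}{A_TF}.
\end{equation}

Fix $v\in V_R$. A breadth-first spanning tree of $B_R(v)$ misses at least two edges of the ball. They determine closed walks $\gamma_1$ and $\gamma_2$ at $v$, each of length at most $2R+1$ and using no edge more than twice. These walks generate a free group of rank two, which acts freely on $\pi^{-1}(v)$ by path lifting. The 4-regular tree has norm $2\sqrt3$ by \cite{Ke}, and $4-2\sqrt3>1/2$. Therefore
\[\sum_{x\in\pi^{-1}(v)}U(x)^2\leq2\sum_{i=1}^2\sum_{x\in\pi^{-1}(v)}\big(U(x)-U(x\gamma_i)\big)^2.\]
Apply the Cauchy--Schwarz inequality along each lift of $\gamma_i$. As $x$ ranges over the fibre, the $j$-th edges of these lifts are distinct. Since $h\geq\Delta^{-R}h(v)$ on $B_R(v)$, we obtain
\[\sum_{x\in\pi^{-1}(v)}F(x)^2\leq8(2R+1)\Delta^{2R}\sum_{e\in B_R(v)}\mathcal E(e).\]
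Each edge lies in $B_R(v)$ for at most $2\Delta^R$ vertices $v$. Sum over $v\in V_R$ and use \eqref{eqn:ground}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

Part (2) is the case of Proposition \ref{prop:hardy} in which $V_R$ contains every vertex.

For part (1), note that $\rho(T)\leq\rho(G)$ by \eqref{eqn:defect}. A finite connected graph with at most one cycle has the same spectral radius as its universal cover \cite[Proposition 4.1]{HR}. The universal cover of a ball of $G$ embeds in $T$. So the supremum in part (1) is at most $\rho(T)$, which proves one direction.

Conversely, suppose that $\rho(T)=\lm$, and fix $R$. Take finitely supported unit vectors $F_n\geq0$ on $T$ with $\ip{F_n}{AF_n}\to\lm$. By Proposition \ref{prop:hardy}, their mass on $\pi^{-1}(V_R)$ tends to zero. Deleting these vertices therefore changes $\ip{F_n}{AF_n}$ by $o(1)$.

Now root $T$ and sort its edges into $R$ classes by depth modulo $R$. Delete the class that contributes least to the quadratic form. What remains is a forest whose components have height less than $R$, and some component has spectral radius at least $(1-1/R)\lm-o(1)$. Let $x$ be its top vertex. The pushdown of its Perron vector is supported in $B_R(\pi(x))$, so \eqref{eqn:defect} gives
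\[\rho\big(B_R(\pi(x))\big)\geq(1-1/R)\lm-o(1).\]
This ball has at most one cycle because $\pi(x)\notin V_R$. Let $n\to\infty$ and then $R\to\infty$. \qed

\section{Future directions} \label{sec:conc}

The main question left open is the dependence on $\eps$ in Theorem \ref{thm:main}. A bound of the form $\eps^c$ in place of $1/\log^2(1/\eps)$ would show that most neighbourhoods of radius $c'\log n$ in a Ramanujan graph are trees, as asked in \cite{AGV}. We end by relating this question to the Alon--Boppana theorem. The best general form of that theorem that we know is $\lm_2\geq2\sqrt{d-1}-O(1/\log^2n)$; see \cite{Fri, Ni}.

The next proposition shows that room below the Ramanujan bound can be exchanged for short cycles. It uses \emph{half-loops}, which are allowed in \cite{AGV}. A half-loop adds 1 to the degree and to the diagonal of $A$.

\begin{prop} \label{prop:barrier}
For every $d\geq3$ there are $c,C>0$ such that the following holds. Let $G$ be a $d$-regular graph with $n$ vertices and girth greater than $2k$, where $k\geq1$. Suppose that $\lm_2(G)\leq2\sqrt{d-1}-\sigma$ with $\sigma\geq C/k^3$. Then one can delete at least $c\sigma n$ edges, adding a half-loop at both ends of each, so that $\lm_2$ stays at most $2\sqrt{d-1}$ and the least eigenvalue does not decrease.
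\end{prop}

\begin{proof}
Put $q=d-1$ and $\rho=2\sqrt q$. For an edge $e=xy$, let $b_e=\delta_x-\delta_y$. Replacing $e$ by half-loops adds $b_eb_e^{\mathsf T}$ to $A$. This fixes the constant eigenvector and lowers no eigenvalue.

Work on the orthogonal complement of the constants, and put $v_e=(\rho-A)^{-1/2}b_e$. We need a set of at least $c\sigma n$ edges over which $\sum v_ev_e^{\mathsf T}\preceq I$. Since $\sum_eb_eb_e^{\mathsf T}=d-A$, we have $\sum_ev_ev_e^{\mathsf T}\preceq(2d/\sigma)I$. For the same reason, the mean of $\|v_e\|^2$ over all edges is at most
\[\frac2d\big(1+(d-\rho)g\big),\qquad\text{where}\quad g=\frac1n\sum_{i\geq2}\frac{1}{\rho-\lm_i}.\]

To estimate $g$, let $\Phi$ be the polynomial of degree $2k-2$ with
\[\Phi(\rho\cos\tau)=\Big(\frac{\sin(k\tau/2)}{k\sin(\tau/2)}\Big)^4.\]
It is the square of a real polynomial, and $\Phi(d)\geq\Phi(\rho)=1$. Hence $\Psi(x)=(1-\Phi(x))/(\rho-x)$ is a polynomial. The polynomial $\Psi+\Phi/\sigma$ is non-negative at $d$, and is at least $1/(\rho-x)$ for $x\leq\rho-\sigma$. Its degree is less than the girth. So its mean over the eigenvalues of $G$ equals its integral against the spectral measure $\nu$ of the $d$-regular tree.

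We have $\int\Psi\,d\nu\leq\int(\rho-x)^{-1}d\nu=\sqrt q/(q-1)$. In the variable $\tau\in[0,\pi]$, the density of $\nu$ is $O(\tau^2)$ and $\Phi\leq\min\{1,(\pi/k\tau)^4\}$. So $\int\Phi\,d\nu=O(k^{-3})$. It follows that the mean of $\|v_e\|^2$ is at most
\[\frac{2}{\sqrt q+1}+O\Big(\frac{1}{\sigma k^3}\Big)\leq0.9,\]
provided that $C$ is large.

We now use a theorem of Marcus, Spielman and Srivastava \cite[Theorem 1.4]{MSS}. Suppose that $v_i$ are independent, finitely supported random vectors with $\sum\mathbf E\,v_iv_i^{\mathsf T}\preceq\beta I$ and $\mathbf E\|v_i\|^2\leq\alpha$. Then $\|\sum v_iv_i^{\mathsf T}\|\leq(\sqrt\alpha+\sqrt\beta)^2$ with positive probability. (The theorem is stated there for a sum equal to $I$; rescale and add short deterministic vectors.)

Apply this to $N=\lfloor\sigma n/2000\rfloor$ independent uniformly random edges. Here $N\geq1$ for large $C$, because $n\geq2^k$. We may take $\alpha=0.9$ and $\beta=0.002$, so some outcome has norm less than 1. In that outcome no edge occurs more than $d$ times, since $\|v_e\|^2\geq2/(\rho+d)\geq1/d$. It therefore contains at least $N/d$ distinct edges.
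\end{proof}

Suppose there were arbitrarily large non-bipartite $d$-regular Ramanujan graphs with girth at least $c\log n$ and $\lm_2\leq2\sqrt{d-1}-C/\log^3n$, for a suitably large $C$. The proposition would turn them into Ramanujan graphs with half-loops at a proportion at least $c'/\log^3n$ of the vertices. By expansion, most vertices would be within distance $O(\log\log n)$ of a half-loop. A positive solution to the problem of \cite{AGV} would thus improve the Alon--Boppana error term for these graphs from $\log^{-2}n$ to $\log^{-3}n$. In the other direction, if such graphs attain the error term $\log^{-2}n$, then the proposition gives half-loops at density of order $1/\log^2n$, which is the order in Theorem \ref{thm:main}.

A second question concerns irregular trees. Theorem \ref{thm:sharp} identifies the best base in \eqref{eqn:edges} and \eqref{eqn:balls} only in the regular case. For general $T$, we expect the best base to be given by the least geometric mean of $\zeta(f)\zeta(\bar f)$ along a closed path, in place of the least value over single edges used in \eqref{eqn:theta}.

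\end{document}
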